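\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\HH}{{\bf H}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}

\title{Shimura curves of Prym varieties beyond dimension twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct compact Shimura curves in $\cA_g$, for $g=14,16,20,24$, whose general point is the irreducible Prym variety of an \'etale double cover of smooth curves. The previously known examples have $g\leq 12$. For double covers with two branch points we obtain a Shimura curve with $g=10$. We also show that the analogue of the Coleman--Oort conjecture fails in every dimension if Beauville's covers of stable curves are admitted: the closure of the Prym locus contains special subvarieties of dimension at least $(5g-9)/2$ whose general point is irreducible.
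\end{abstract}

\maketitle

The Coleman--Oort conjecture asserts that for large $g$ no special subvariety of positive dimension in $\cA_g$ is generically contained in the locus of Jacobians, see \cite{MO}. Colombo, Frediani, Ghigi and Penegini \cite{CFGP} asked the corresponding question for principally polarised Prym varieties: are there such special subvarieties in the Prym loci when $g$ is large? By a computer search among Galois covers of the line they found Shimura curves with $g\leq 12$ for \'etale double covers, and with $g\leq 8$ for double covers with two branch points. Their examples with abelian Galois group have $g\leq 10$. The searches were extended in \cite{FG} and \cite{FGM}, mainly for covers with more branch points. To our knowledge, the values $12$ and $8$ have not been exceeded.

In this paper we double the first value. We give four families of abelian covers of the line whose Prym varieties are irreducible and fill out compact Shimura curves in $\cA_{14}$, $\cA_{16}$, $\cA_{20}$ and $\cA_{24}$ (Theorem \ref{thm:main}). The last family is
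$$
y^8\,=\,x(x-t)^4,\qquad z^8\,=\,(x-1)(x-t)^3,
$$
a family of curves of genus $49$ on which the involution $(y,z)\mapsto(-y,-z)$ has no fixed points.

We use the criterion of \cite{CFGP}, which has two parts. The deformations of the Prym variety with its automorphisms must form a curve, and the Prym variety must move in the family. The Galois groups of our covers are too small for the first part, so we enlarge them by the symmetries of the four branch points. The second part, which is the difficult one for non-abelian groups, can still be checked on the abelian subgroup. No computer is needed.

For covers with two branch points we use fibre products over an elliptic curve. This gives a Shimura curve in $\cA_{10}$ (Theorem \ref{thm:ram}).

We do not decide the question of \cite{CFGP} for smooth covers and arbitrarily large $g$. A negative answer would imply that no bielliptic curve of large genus has complex multiplication (Corollary \ref{cor:biell}). We do decide it for Beauville's covers of stable curves. Here there are special subvarieties of irreducible Prym varieties for every $g$, and their dimension is about $5g/2$, whereas the Prym locus has dimension $3g$ (Theorem \ref{thm:stable}). This has no counterpart for Jacobians, since the Jacobian of a singular stable curve of compact type is reducible.

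\section{Prym varieties and special subvarieties}

\subsection{The Prym loci}\label{loci}
We work over $\CC$. A principally polarised abelian variety (ppav) is called irreducible if it is not a product of two ppav's of positive dimension.

Let $\sigma$ be an involution of a smooth projective curve $X$ and let $C=X/\sigma$. The Prym variety $P$ of $X\rightarrow C$ has lattice $\Lambda=H_1(X,\ZZ)^-$ and cotangent space $H^{1,0}(X)^-$, where the sign refers to the action of $\sigma$. It is polarised by the intersection form. If $\sigma$ has zero or two fixed points, the intersection form takes even values on $\Lambda$, and half of it is a principal polarisation \cite{Mu}. We denote by $\cP_g$ and $\cP'_g$ the subsets of $\cA_g$ which are obtained from involutions with zero and two fixed points respectively.

As in \cite{CFGP}, a subvariety $Z\subset\cA_g$ is \emph{generically contained} in $\cP_g$ if it lies in the closure of $\cP_g$, meets $\cP_g$, and contains an irreducible ppav. The same definition applies to $\cP'_g$. We will use the following result of Mumford (\cite{Mu}, p.\ 344): if $X\rightarrow C$ is \'etale and $C$ is not hyperelliptic, then $P$ is irreducible.

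\subsection{Special subvarieties}\label{special}
We refer to \cite{MO}, \S 3 for special subvarieties. A Shimura curve is a special subvariety of dimension one. CM points are special, and they are dense in any special subvariety. Products of special subvarieties are special, and so are the components of their images under Hecke correspondences.

Let $\Gamma$ be a finite group of automorphisms of a polarised abelian variety $P$ of dimension $g$. The fixed locus $\HH_g^\Gamma$ in the Siegel space is a connected submanifold with
\begin{equation}\label{eq:dim}
\dim \HH_g^\Gamma\,=\,\dim\,(\Sym^2H^{1,0}(P))^\Gamma,
\end{equation}
and its image in the moduli space is a special subvariety (\cite{FGP}, \S 3; see also \cite{FG}, \S 2).

\subsection{Covers of stable curves}\label{beau}
A \emph{Beauville cover} is a connected nodal curve $X$ with an involution $\sigma$ such that $X/\sigma$ is stable, the fixed points of $\sigma$ are exactly the nodes, and $\sigma$ does not exchange the branches at any node. We recall some results from \cite{B}, \S\S 3, 6. If $X/\sigma$ has arithmetic genus $g+1$, then the cover has a Prym variety $P$, which is a ppav of dimension $g$. The nodes can be smoothed independently, together with $\sigma$, and $P$ varies holomorphically in such a family. Near a node the family is $\xi\eta=\varepsilon$ with $\sigma(\xi,\eta)=(-\xi,-\eta)$, so smoothing all nodes gives an \'etale cover.

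If $X$ is irreducible and has just one node, then $P$ is the Prym variety of the normalisation of $X$, on which $\sigma$ has two fixed points. Thus $P\in\cP'_g$. In particular $\overline{\cP'_g}\subset\overline{\cP_g}$, cf.\ \cite{CFGP}, \S 1.

\section{Abelian covers with four branch points}

\subsection{The covers}\label{covers}
Let $(p_1,p_2,p_3,p_4)=(0,1,\infty,t)$ with $t\in B:=\CC\setminus\{0,1\}$. We identify the finite order characters of the fundamental group of $\PP^1\setminus\{p_1,\ldots,p_4\}$ with the elements of
$$
T\,:=\,\{\mu\in(\QQ/\ZZ)^4:\;\mu_1+\mu_2+\mu_3+\mu_4=0\}.
$$
Here $\mu$ takes the value $e^{2\pi i\mu_k}$ on a loop around $p_k$. A finite subgroup $A\subset T$ defines a connected Galois cover $X_t\rightarrow\PP^1$ whose group $G$ has character group $A$. Explicitly, one writes $A$ as a direct sum of cyclic groups and adjoins, for each generator $\mu$, of order $N$ say, an $N$-th root of
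$$
x^{N\mu_1}(x-1)^{N\mu_2}(x-t)^{N\mu_4}.
$$
The $X_t$ form a smooth projective family over $B$ with an action of $G$. The inertia group over $p_k$ is generated by an element $\gamma_k\in G$ with $\mu(\gamma_k)=e^{2\pi i\mu_k}$ for all $\mu\in A$. We assume that all $\gamma_k$ are non-trivial.

\subsection{The eigenspaces}\label{eigen}
Let $H_\mu\subset H^1(X_t,\CC)$ be the eigenspace for $\mu\in A$. Let $n(\mu)$ be the number of non-zero entries of $\mu$, and let $s(\mu)$ be the sum of their representatives in the interval $(0,1)$. One has $H_0=0$. For $\mu\neq0$ the Chevalley--Weil formula (see e.g.\ \cite{Mo}) states that the two Hodge numbers of $H_\mu$ are $s(\mu)-1$ and $s(-\mu)-1$, so that
$$
\dim H_\mu\,=\,n(\mu)-2.
$$
We call $\mu$ \emph{indefinite} if both Hodge numbers are positive. This is the case exactly when $n(\mu)=4$ and $s(\mu)=2$, and then both are equal to one. For all other $\mu$ the Hermitian form $i\int\alpha\wedge\overline{\beta}$ is definite on $H_\mu$.

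We fix an involution $\sigma\in G$ and we denote the Prym variety of $X_t\rightarrow C_t:=X_t/\sigma$ by $P_t$. Then
$$
H^1(P_t,\CC)\,=\,\bigoplus_{\mu\in\Omega}H_\mu,\qquad
\Omega\,:=\,\{\mu\in A:\;\mu(\sigma)=-1\}.
$$

\subsection{The extra automorphisms}\label{extra}
Each element of the Klein group
$$
V\,=\,\{1,\;(12)(34),\;(13)(24),\;(14)(23)\}
$$
is induced by an automorphism of $\PP^1$ which permutes the $p_k$ and depends holomorphically on $t$. The induced action on $T$ permutes the coordinates. Let $W\subset V$ be a subgroup which preserves both $A$ and $\Omega$. Since $W$ preserves $A$, its elements lift to $X_t$, and the lifts form a group $\Gamma$ with
$$
1\,\longrightarrow\,G\,\longrightarrow\,\Gamma\,\longrightarrow\,W\,\longrightarrow\,1.
$$
Since $W$ preserves $\Omega$, the involution $\sigma$ is central in $\Gamma$. Hence $\Gamma$ acts on the polarised abelian variety $P_t$. It acts on the whole family after pulling back to the universal cover $\tilde B$ of $B$.

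\subsection{Proposition}\label{prop:crit}
{\sl Assume that $\Omega$ contains indefinite characters and that they form a single orbit under $W\times\{\pm1\}$. Then the $P_t$ fill out a Shimura curve, up to finitely many points.}

\medskip

\noindent{\it Proof.}
As $G$ is abelian, we have
$$
(\Sym^2H^{1,0}(P_t))^G\,=\,\bigoplus_{\{\mu,-\mu\}}H^{1,0}_\mu\cdot H^{1,0}_{-\mu},
$$
where $\mu$ runs over the indefinite characters in $\Omega$. The summands are one-dimensional, and by assumption $\Gamma$ permutes them transitively. A $\Gamma$-invariant tensor is therefore determined by one of its components. By \eqref{eq:dim}, the period map of the $P_t$ sends $\tilde B$ to a manifold $\HH_g^\Gamma$ of dimension at most one.

Next we show that the period map is not constant. The space $H^0(X_t,2K)^G$ is spanned by the pull-back of $dx^2/(x(x-1)(x-t))$. Its dual $H^1(X_t,T_{X_t})^G$ is spanned by the Kodaira--Spencer class $\kappa$ of the family, because the cross ratio of the branch points has non-zero derivative. Let $\mu\in\Omega$ be indefinite, and choose non-zero forms $\omega\in H^{1,0}_\mu$ and $\omega'\in H^{1,0}_{-\mu}$. Their product is a non-zero element of $H^0(X_t,2K)^G$, so $\langle\kappa,\omega\omega'\rangle\neq0$. This number is the value on $(\omega,\omega')$ of the derivative of the period map.

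Thus $\dim\HH_g^\Gamma=1$ and its image is a Shimura curve $Z$. The morphism $B\rightarrow Z$ is not constant, hence it misses only finitely many points.
\qed

\section{The Shimura curves in the unramified Prym locus}

\subsection{The groups}\label{groups}
Let $L\subset(\QQ/\ZZ)^2$ be a finite subgroup and let $S$ be a coset of $L$ with $S=-S$. We define two subsets of $T$:
\begin{eqnarray*}
A^+&:=&\{(a,\,b,\,-a,\,-b):\;(a+b,a-b)\in L\},\\
\Omega&:=&\{(a,\,b,\,\tfrac12-a,\,\tfrac12-b):\;(a+b,a-b)\in S\}.
\end{eqnarray*}
They are disjoint, as one sees from $\mu_1+\mu_3$. Since $S+S=L$, their union $A$ is a group in which $A^+$ has index two. We let $\sigma\in G$ be the involution on which the characters in $A^+$ are trivial. Then $\Omega$ has the same meaning as in \ref{eigen}, and $C_t$ is the cover defined by $A^+$.

We write $(u,v)=(a+b,a-b)$. Each point $(u,v)\in S$ comes from exactly two characters in $\Omega$, whose pairs $(a,b)$ differ by $(\frac12,\frac12)$. Let $d_+$ and $d_-$ be the numbers of points of $S$ with $u=v$ and with $u=-v$ respectively. The distance from $u$ to the nearest integer is denoted by $\|u\|$.

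\subsection{Lemma}\label{lem:coset}
{\sl Assume that $d_+,d_->0$.
\begin{enumerate}
\item All $\gamma_k$ are non-trivial and $\sigma$ has no fixed points on $X_t$.
\item The dimension of $P_t$ is $g=2|S|-d_+-d_-$.
\item A character in $\Omega$ is indefinite if and only if $\|u\|<\|v\|$.
\item Assume that the points of $S$ with $\|u\|<\|v\|$ form a single orbit under the group of those sign changes $(u,v)\mapsto(\pm u,\pm v)$ which preserve $S$. Then Proposition \ref{prop:crit} applies.
\end{enumerate}}

\medskip

\noindent{\it Proof.}
(1) The two characters over a point $(c,c)\in S$ have $b=0$ and $b=\frac12$, so they have $(\mu_2,\mu_4)=(0,\frac12)$ and $(\frac12,0)$. Similarly, the two characters over a point $(c,-c)$ have $(\mu_1,\mu_3)=(0,\frac12)$ and $(\frac12,0)$. Hence $\gamma_k\neq1$ for each $k$, and there is a character which is trivial on $\gamma_k$ but not on $\sigma$. Thus $\sigma$ lies in no inertia group.

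(2) We have $2a=u+v$ and $2b=u-v$. Hence exactly one of $\mu_1,\mu_3$ vanishes if $u=-v$, and none of them vanishes otherwise. The same holds for $\mu_2,\mu_4$ and the condition $u=v$. Summing $n(\mu)-2$ over $\Omega$ gives $2g=2(2|S|-d_+-d_-)$.

(3) If $u=\pm v$, then $n(\mu)<4$. Otherwise, the representatives of $a$ and $\frac12-a$ in $(0,1)$ add up to $\frac12$ if $\sin2\pi a>0$, and to $\frac32$ if $\sin 2\pi a<0$. The same holds for $b$. Therefore $s(\mu)=2$ if and only if
$$
2\sin(2\pi a)\sin(2\pi b)\,=\,\cos(2\pi v)-\cos(2\pi u)
$$
is negative, that is, if and only if $\|u\|<\|v\|$.

(4) The permutation $(13)(24)$ acts as $-1$ on $A^+$, and as $(a,b)\mapsto(\frac12-a,\frac12-b)$ on $\Omega$. So it preserves $A$ and $\Omega$, and its composition with $-1$ interchanges the two characters over each point of $S$. The element $-1$ induces $(u,v)\mapsto(-u,-v)$. The permutation $(12)(34)$ interchanges $a$ and $b$, so it induces $(u,v)\mapsto(u,-v)$. If this sign change preserves $S$, then it preserves $L=S+S$, and thus $(12)(34)$ preserves $A$ and $\Omega$. We take for $W$ the stabiliser of $A$ and $\Omega$ in $V$. The claim now follows from (3).
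\qed

\subsection{The four cosets}\label{four}
We consider the following cosets, where $k$ and $l$ are integers:
\begin{eqnarray*}
S_{14}&:=&\{(k,5k)/12\},\\
S_{16}&:=&\{(k,l)/12:\;k\text{ odd},\;l\equiv k\bmod 6\},\\
S_{20}&:=&\{(k,3l)/12:\;k,l\text{ odd}\},\\
S_{24}&:=&\{(k,l)/8:\;k,l\text{ odd}\}.
\end{eqnarray*}
Each of them is stable under $-1$. The table lists all of their points with $u\neq\pm v$. The last column gives one element of $L$, which will be used in \ref{ss:irr}.
{\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{cccccccc}
\hline
S&|S|&d_+&d_-&g&\|u\|<\|v\|&\|u\|>\|v\|&\text{in }L\\
\hline
S_{14}&12&4&6&14&\pm(1,5)/12&\pm(5,1)/12&(1,5)/12\\
S_{16}&12&6&2&16&\pm(1,7)/12&\pm(5,11)/12&(1,4)/6\\
S_{20}&12&2&2&20&(\pm1,\pm3)/12&(\pm5,\pm3)/12&(1,3)/6\\
S_{24}&16&4&4&24&(\pm1,\pm3)/8&(\pm3,\pm1)/8&(1,2)/4\\
\hline
\end{array}
$$
}

\subsection{Theorem}\label{thm:main}
{\sl For $g=14,16,20,24$ there is a compact Shimura curve $Z_g\subset\cA_g$ which is generically contained in $\cP_g$. More precisely, all but finitely many points of $Z_g$ are irreducible Prym varieties of \'etale double covers of smooth non-hyperelliptic curves of genus $g+1$.}

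\medskip

We prove the theorem in \ref{ss:shim}--\ref{ss:compact}, using the family defined by $S_g$.

\subsection{The Prym varieties form a Shimura curve}\label{ss:shim}
By Lemma \ref{lem:coset} (1), (2) the cover $X_t\rightarrow C_t$ is \'etale and $P_t$ has dimension $g$. For $S_{14}$ and $S_{16}$, the two points with $\|u\|<\|v\|$ are interchanged by $-1$. The cosets $S_{20}$ and $S_{24}$ are stable under all four sign changes, and these permute the four points with $\|u\|<\|v\|$ transitively. By Lemma \ref{lem:coset} (4), the $P_t$ fill out a Shimura curve $Z_g$ up to finitely many points.

\subsection{Irreducibility}\label{ss:irr}
By Mumford's result in \ref{loci}, it suffices to show that $C_t$ is not hyperelliptic. We exclude the finitely many $t$ for which the set $\{p_1,\ldots,p_4\}$ has more symmetries than those in $V$.

Let $\mu=(a,b,-a,-b)\in A^+$ be a character over the point $(u,v)$ in the last column of the table. In each case $u$, $v$, $u+v$ and $u-v$ are non-zero. Hence
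$$
a\neq\pm b,\qquad 2a\neq0,\qquad 2b\neq0.
$$
It follows that $\mu$ has trivial stabiliser in $V$ and that $n(\mu)=n(2\mu)=4$.

Suppose that $C_t$ has a hyperelliptic involution $\iota$. It commutes with the Galois group $G/\langle\sigma\rangle$ of $C_t\rightarrow\PP^1$. So it induces an automorphism of $\PP^1$ which permutes the four branch points and fixes every character in $A^+$. This automorphism lies in $V$ and fixes $\mu$, hence it is trivial. Thus $\iota\in G/\langle\sigma\rangle$. Then $\iota$ acts on the two-dimensional subspace $H_{2\mu}\subset H^1(C_t,\CC)$ as $\mu(\iota)^2=1$. This is impossible, since $\iota$ acts as $-1$ on $H^1(C_t,\CC)$.

\subsection{Compactness}\label{ss:compact}
If the local monodromies of $H^1(P_t,\QQ)$ around $t=0,1,\infty$ have finite order, then $B\rightarrow\cA_g$ extends to $\PP^1$ and $Z_g$ is compact.

Suppose that one of them has infinite order. A power of it is unipotent, and the image of its logarithm is a non-zero isotropic subspace $U\subset H^1(P_t,\QQ)$ which is stable under $G$. Let $\mu$ be a character which occurs in $U\otimes\CC$. The Hermitian form vanishes on $U\otimes\CC$, so $\mu$ is indefinite. The order $4|S_g|$ of $G$ is prime to $5$ and $U$ is defined over $\QQ$. Hence the Galois conjugate $5\mu$ also occurs, and it is indefinite as well.

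However, the table shows that multiplication by $5$ sends each point with $\|u\|<\|v\|$ to a point with $\|u\|>\|v\|$. This contradicts Lemma \ref{lem:coset} (3), and Theorem \ref{thm:main} is proved.
\qed

\medskip

As CM points are dense in $Z_g$, we obtain:

\subsection{Corollary}
{\sl In each of the genera $15,17,21,25$ there are infinitely many smooth non-hyperelliptic curves with an \'etale double cover whose Prym variety has complex multiplication.}

\subsection{Remarks}
\begin{enumerate}
\item[(a)]
The values of $g$ can be checked with the Riemann--Hurwitz formula. The groups $G$ have orders $48,48,48,64$, and the $\gamma_k$ have orders
$$
(4,6,4,6),\quad(12,4,12,4),\quad(12,12,12,12),\quad(8,8,8,8).
$$
So $X_t$ has genus $29,33,41,49$, which is $2g+1$ in each case. For $g=24$ the group $A$ is the direct sum of the cyclic groups generated by $(1,0,3,4)/8$ and $(0,1,4,3)/8$. Both generators lie in $\Omega$. This gives the equations in the introduction.
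\item[(b)]
The fixed locus of $G$ alone has dimension $2,2,4,4$ respectively. Thus the abelian covers do not satisfy the numerical condition $\dim(\Sym^2H^{1,0}(P))^G=1$ of \cite{CFGP}, although the groups $\Gamma$ do. In \cite{FG} it is reported that there are group actions satisfying this numerical condition on curves $X$ of genus up to $49$, but the Shimura curves established there have base curves $C$ of genus at most $13$. The actions of our groups $\Gamma$ may be among their remaining data; we have not compared them.
\end{enumerate}

\section{Bielliptic curves and the ramified Prym locus}

\subsection{Fibre products}\label{fibre}
We use a construction which is familiar from the study of the fibres of the Prym map, see \cite{N}. Let $E$ be an elliptic curve. For $j=1,2$ let $Y_j\rightarrow E$ be a double cover which is branched over a set $D_j$ of $2n_j>0$ points. Its Prym variety $Q_j$ has dimension $n_j$. We assume that $g:=n_1+n_2\geq3$.

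For $e\in E$ we compose the first cover with the translation by $e$ and form the fibre product $X_e:=Y_1\times_EY_2$. Let $\sigma$ be the product of the two covering involutions. If $D_1+e$ and $D_2$ are disjoint, then $X_e$ is smooth and connected and $\sigma$ has no fixed points.

\subsection{Lemma}\label{lem:fibre}
{\sl The Prym variety $P$ of this \'etale cover is an irreducible ppav of dimension $g$ which does not depend on $e$. As a polarised rational Hodge structure, $H^1(P,\QQ)$ is the orthogonal sum of $H^1(Q_1,\QQ)$ and $H^1(Q_2,\QQ)$. If some translate of $D_1$ meets $D_2$ in exactly one point, then $P\in\cP'_g$.}

\medskip

\noindent{\it Proof.}
The cover $X_e\rightarrow E$ has group $(\ZZ/2\ZZ)^2$. The two characters which are non-trivial on $\sigma$ are those defining $Y_1$ and $Y_2$. This gives the decomposition, in which both intersection forms are multiplied by two. It shows that the period of $P$ is locally constant in $e$. As $e$ ranges over the complement of a finite set in $E$, the ppav $P$ is constant.

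The curve $X_e/\sigma$ is bielliptic of genus $g+1\geq4$. By the Castelnuovo--Severi inequality it is not hyperelliptic, so $P$ is irreducible.

Finally, assume that $D_1+e_0$ meets $D_2$ in exactly one point. Over this point the family $X_e$ has local equations $y_1^2=s-\varepsilon$, $y_2^2=s$, where $\varepsilon=e-e_0$. Thus it is given by $y_2^2-y_1^2=\varepsilon$, and $\sigma$ changes the signs of both $y_1$ and $y_2$. So $X_{e_0}$ is a Beauville cover with one node. It is irreducible because $D_1+e_0\neq D_2$. By \ref{beau}, its Prym variety is $P$ and it lies in $\cP'_g$.
\qed

\subsection{Moving one of the factors}\label{moving}
Now fix $E$ and $Y_2$, and assume that $Q_2$ has complex multiplication. Let $Y_1$ vary in an irreducible algebraic family such that the $Q_1$ are dense in a Shimura curve $Z_1$. By Lemma \ref{lem:fibre}, the varieties $P$ are then dense in a component of the image of $Z_1\times\{Q_2\}$ under a Hecke correspondence. This is a Shimura curve, and it is generically contained in $\cP_g$. It is also generically contained in $\cP'_g$ if for the general $Y_1$ some translate of $D_1$ meets $D_2$ in exactly one point.

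\subsection{Theorem}\label{thm:ram}
{\sl There is a Shimura curve in $\cA_{10}$ which is generically contained in $\cP'_{10}$.}

\medskip

\noindent{\it Proof.}
Let $Y_1$ be the curve $y^8=x(x-1)(x-t)^4$. It is the cover of \ref{covers} for the group generated by $\mu=(1,1,2,4)/8$. Its quotient by $y\mapsto-y$ is the elliptic curve
$$
E:\quad w^4=x(x-1),\qquad w=y^2/(x-t).
$$
We take the point with $x=0$ as origin, so that $E$ has the automorphism $i:w\mapsto iw$. The characters which occur in $Q_1$ are $\pm\mu$ and $\pm3\mu$. All of them have four non-zero entries, and $s(\mu)=1$, $s(3\mu)=2$. Hence $n_1=4$, and the $Q_1$ are dense in a Shimura curve by Proposition \ref{prop:crit} with $W=1$. The set $D_1$ consists of the four points of $E$ over $x=0,1,\infty$ and the four points $\pm d,\pm id$ over $x=t$.

The curve $w^2=x^4+1$ also has $j$-invariant $1728$, and we identify it with $E$. Let $Y_2$ be its double cover $z^2=x(x^4-1)$. Then $Q_2$ is isogenous to the product of the Jacobians of
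$$
z^2=x(x^4-1)\qquad\text{and}\qquad (wz)^2=x(x^8-1).
$$
These curves have genus $2$ and $4$, so $n_2=6$. They are cyclic covers of the line with three branch points, of degree $8$ and $16$. Hence their Jacobians have complex multiplication.

Fix $d_2\in D_2$ and put $e=d_2-d$. Then $D_1+e$ contains $d_2$. Each of its other seven points is a non-constant function of $d$, so for general $t$ none of them lies in $D_2$. Now apply \ref{moving}.
\qed

\subsection{Corollary}\label{cor:biell}
{\sl Assume that there is a bielliptic curve of genus $g\geq3$ whose Jacobian has complex multiplication. Then there is a Shimura curve which is generically contained both in $\cP_g$ and in $\cP'_g$.}

\medskip

\noindent{\it Proof.}
Let $Y_2\rightarrow E$ be this curve, so $n_2=g-1$. Write $E$ as $w^2=f(x)$ with $f$ cubic, and let $Y_1$ be the double cover $z^2=x-t$. Then $D_1=\{\pm d\}$, and $Q_1$ is isogenous to the elliptic curve $(wz)^2=f(x)(x-t)$, whose $j$-invariant is not constant. For $d_2\in D_2$ and general $d$, the translate $\{d_2,d_2-2d\}$ of $D_1$ meets $D_2$ only in $d_2$. Again we apply \ref{moving}.
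\qed

\section{Special subvarieties from stable curves}

\subsection{Cycles of curves}\label{cycles}
Prym varieties of reducible curves were studied by Beauville \cite{B}, and Debarre \cite{D} used curves with two components meeting in four points. We consider longer cycles of such curves.

Let $g\geq5$ and write $g=4q+r$ with $0\leq r\leq3$. Put $m:=q+r$, so that $m\geq2$. For each $j\in\ZZ/m\ZZ$ we take a double cover $N_j\rightarrow M_j$ of smooth curves with four ramification points. Here $q$ of the $M_j$ have genus three and the other $r$ have genus zero. The Prym variety $Q_j$ has dimension four or one accordingly.

We glue two of the ramification points of $N_j$ to two ramification points of $N_{j+1}$, and the other two to ramification points of $N_{j-1}$. The result is a Beauville cover $(X,\sigma)$ with $2m$ nodes. The arithmetic genus of $X/\sigma$ is $3q+m+1=g+1$. By smoothing all nodes but one, we see that its Prym variety $P$ lies in $\overline{\cP'_g}$.

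\subsection{Theorem}\label{thm:stable}
{\sl For every $g=4q+r\geq5$ there is a special subvariety
$$
Z\,\subset\,\overline{\cP'_g}\,\subset\,\overline{\cP_g},\qquad
\dim Z\,=\,10q+r\,\geq\,(5g-9)/2,
$$
whose general point is an irreducible ppav and is the Prym variety of a Beauville cover.}

\medskip

For $g\leq5$ the Prym map is dominant \cite{B}, so there one can take $Z=\cA_g$ in $\overline{\cP_g}$. We prove the theorem in \ref{ss:lattice}--\ref{ss:odd}.

\subsection{The lattice}\label{ss:lattice}
Let $\Sigma$ be a smoothing of $X$, with its fixed point free involution $\sigma$. The local model in \ref{beau} shows that $\sigma$ rotates each vanishing circle, so the vanishing classes are $\sigma$-invariant. Therefore they are orthogonal to $\Lambda:=H_1(\Sigma,\ZZ)^-$, and the monodromy of the smoothing is trivial on $\Lambda$. Thus $\Lambda$ is also the lattice of the limit $P$.

The specialisation map $H_1(\Sigma,\ZZ)\rightarrow H_1(X,\ZZ)$ is surjective, and its kernel is generated by the vanishing classes. Moreover, $\sigma$ acts trivially on the dual graph of $X$. Hence
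\begin{equation}\label{eq:sum}
\Lambda\otimes\QQ\,\cong\,H_1(X,\QQ)^-\,=\,\bigoplus_j H_1(N_j,\QQ)^-\,=\,\bigoplus_jH_1(Q_j,\QQ).
\end{equation}
This is an isomorphism of Hodge structures if $\Lambda$ carries the Hodge structure of $P$. It respects the intersection forms, because a class which is orthogonal to the vanishing classes is represented by a cycle in the complement of the vanishing circles.

\subsection{The Prym varieties form a special subvariety}
We let the covers $N_j\rightarrow M_j$, with labelled ramification points, vary in an irreducible component of their moduli space. By \eqref{eq:sum}, the periods of the $P$ lie in the subdomain
$$
\HH_4^q\times\HH_1^r\,\subset\,\HH_g
$$
of those complex structures which preserve the orthogonal rational decomposition \eqref{eq:sum}. Its image $Z\subset\cA_g$ is a special subvariety of dimension $10q+r$.

If $M_j$ has genus zero, then $Q_j=N_j$ is an arbitrary elliptic curve. If $M_j$ has genus three, then the cover depends on $10$ moduli, and the Prym map to the $10$-dimensional moduli space of abelian fourfolds of type $(1,2,2,2)$ is generically finite, hence dominant (\cite{BCV}, \cite{NR}). So the $P$ are Zariski dense in $Z$, and thus $Z\subset\overline{\cP'_g}$.

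\subsection{Irreducibility}\label{ss:odd}
The reducible ppav's form a closed subset of $\cA_g$, so it suffices to find one irreducible $P$. By the dominance just mentioned, we may assume that the $Q_j$ are simple and pairwise non-isogenous.

Suppose that $P$ is a product of two ppav's. Then there is a proper non-empty subset $I\subset\ZZ/m\ZZ$ such that the projection $\pi$ onto the summands of \eqref{eq:sum} with $j\in I$ preserves $\Lambda$. Choose $j\in I$ with $j+1\notin I$. Let $x_0,x_1$ be the two nodes at which $N_j$ was glued to $N_{j+1}$, and let $x_2$ be a third node on $N_j$.

Let $\delta_1$ be a loop in $X$ which consists of a path $\alpha_1$ from $x_0$ to $x_1$ in $N_j$ and a path back in $N_{j+1}$. Let $\delta_2$ be a loop which consists of a path $\alpha_2$ from $x_0$ to $x_2$ in $N_j$ and a path back to $x_0$ through the other components. Since these loops lift to $H_1(\Sigma,\ZZ)$, the classes
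$$
\lambda_k\,:=\,\delta_k-\sigma\delta_k\qquad(k=1,2)
$$
lie in $\Lambda$. The component of $\lambda_k$ in $H_1(N_j,\QQ)$ is the closed curve $c_k:=\alpha_k-\sigma\alpha_k$. The only other component of $\lambda_1$ has index $j+1$. Hence $\pi(\lambda_1)=c_1$ and
$$
\pi(\lambda_1)\cdot\lambda_2\,=\,c_1\cdot c_2.
$$

We choose the $\alpha_k$ so that they meet the fixed points of $\sigma$ only in their end points. Near $x_0$, in a coordinate in which $\sigma$ is $-1$, we take them to be segments of two distinct lines. Elsewhere we take them in general position. Then $c_1$ and $c_2$ cross once at $x_0$, and their other intersection points are interchanged in pairs by $\sigma$. So $c_1\cdot c_2$ is odd.

On the other hand, $\pi(\lambda_1)$ and $\lambda_2$ lie in $\Lambda$, where all intersection numbers are even by \ref{loci}. This contradiction shows that $P$ is irreducible, and Theorem \ref{thm:stable} is proved.
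\qed

\subsection{Remark}
We do not claim that these subvarieties meet $\cP_g$ or $\cP'_g$. So they do not answer the question of \cite{CFGP} as it was posed there. They show that the condition $Z\cap\cP_g\neq\emptyset$ cannot be dropped from that question, whereas for Jacobians the analogous condition follows from irreducibility.

\end{document}
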